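\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofof}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof of #1.}]}{\hfill$\square$\end{trivlist}}

\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\pa}{pa}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Dg}{\mathcal{D}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\Cg}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sto}{\mathrel{{*}\!\!\rightarrow}}
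\newcommand{\cs}{\mathrel{{\circ}\!{-}\!{*}}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\sm}{\setminus}

\title{Identifying causal effects with latent variables\\ and background knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient graphical criterion, and a formula, for identifying a causal effect when latent confounding is allowed and the Markov equivalence class is restricted by background knowledge. The knowledge may combine arbitrary known directed edges, temporal tiers, and variables known to be unconfounded. When every variable is declared unconfounded, our theorem reduces to the identification formula of \citet{perkovic20} for maximally oriented partially directed acyclic graphs (MPDAGs). Earlier complete results with latent variables exclude the partially directed cycles that known edges create. Our criterion permits these cycles and can be checked in polynomial time.
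\end{abstract}

\section{INTRODUCTION}

Observational data usually determine a causal graph only up to Markov equivalence, and equivalent graphs can disagree about a causal effect. Background knowledge may rule out enough graphs to remove the disagreement. We ask exactly when it does.

Without latent variables, a class restricted by known edges is represented by an MPDAG \citep{meek95}. \citet{perkovic20} proved that the effect of $\mb X$ on $\mb Y$ is identifiable from an MPDAG if and only if no proper possibly causal path from $\mb X$ to $\mb Y$ starts with an undirected edge. She gave a formula for the effect and asked whether her approach carries over to latent variables. Her theorem has since been extended to knowledge of ancestral relations \citep{fang22}, to conditional effects \citep{laplante25}, and to transport between domains \citep{teh26}. All three extensions assume that there are no latent confounders.

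With latent variables, the equivalence class is represented by a partial ancestral graph (PAG). \citet{jaber19,jaber22} solved the identification problem for PAGs without background knowledge. Several authors have studied which edge marks follow from added knowledge \citep{andrews20,wang22,venkat24}. The strongest identification result we know in this setting is due to \citet{chen26}. It allows selection bias, and it allows background knowledge provided that the resulting graph satisfies
\begin{equation}\label{eq:p1}
C\sto A\cs B\quad\Longrightarrow\quad C\sto B,
\end{equation}
where a circle denotes an undetermined mark and $*$ denotes any mark. One known edge can destroy this property: it is enough to direct one side of an otherwise undetermined triangle. \citet{perkovic20} observed that such partially directed cycles defeat the strategy used for PAGs even without latent variables.

In this paper we allow latent variables and arbitrary known directed edges together. Theorem \ref{thm:main} gives a complete criterion and an identification formula. It contains the theorem of \citet{perkovic20}, and it covers the kinds of knowledge that satisfy \eqref{eq:p1} when there is no selection bias. Example \ref{ex:one} gives an effect that it identifies and to which none of the results above applies.

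The proof has two parts. First, we show that only the members of the restricted class with a maximal set of directed edges matter. These members are described by an MPDAG with added bidirected edges (Section \ref{sec:graph}). Second, we show that the confounding which this graph does not display can be absorbed into its kernels (Lemma \ref{lem:kernels}). One computation is then valid for every model in the class. Section \ref{sec:compare} compares the result with earlier criteria. Proofs not given in the main text are in the appendix.

\section{PRELIMINARIES}

\textbf{Graphs.} Our graphs have node set $\mb V$ and may contain directed, bidirected and undirected edges. We write $A\sto B$ for $A\to B$ or $A\bi B$. In the second case $A$ and $B$ are \emph{spouses}. Parents, children, ancestors and descendants refer to directed edges. A node is its own ancestor and descendant, and $\Pa(\mb T,\G)$ excludes $\mb T$. The subgraph induced by $\mb T$ is $\G_{\mb T}$. A \emph{sink} of $\mb T$ is a node of $\mb T$ with no child in $\mb T$. A subset of $\mb T$ is \emph{ancestral in} $\mb T$ if it contains all parents in $\mb T$ of its nodes. The \emph{districts} of $\mb T$ are the connected components of $\mb T$ under the bidirected edges of $\G_{\mb T}$.

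\textbf{Paths.} A \emph{subsequence} of a path is a path obtained by deleting interior nodes. A \emph{collider path} is one on which both edges at each interior node have an arrowhead at that node. A single edge counts as a collider path. A collider path is \emph{minimal} if its endpoints are non-adjacent and no shorter subsequence is a collider path. A path $\langle V_0,\dots,V_k\rangle$ is \emph{causal} if it is directed towards $V_k$, and \emph{possibly causal} if the graph has no edge $V_j\sto V_i$ with $i<j$. A path from $\mb X$ is \emph{proper} if it meets $\mb X$ only in its first node.

\textbf{Diagrams And Models.} A \emph{diagram} $\Dg$ has directed and bidirected edges and no directed cycle. Two nodes may be joined by an edge of each kind. A \emph{model} for $\Dg$ consists of independent latent variables $\Lambda$ and conditional densities $f(v\mid\pa(v,\Dg),\lambda)$, $V\in\mb V$. Two nodes may depend on a common latent variable only if they are spouses. Put
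\[
Q[\mb T]=E_\Lambda\prod_{V\in\mb T}f(v\mid \pa(v,\Dg),\Lambda).
\]
The observational density is $f=Q[\mb V]$, and $f(\mb y\mid do(\mb x))$ is the $\mb Y$-margin of $Q[\mb V\sm\mb X]$. We assume $f>0$, so every $Q[\mb T]$ is positive. Identities between densities hold almost everywhere. Three facts follow from the definition \citep{tian02}: $Q[\mb T]$ depends only on $\mb T\cup\Pa(\mb T,\Dg)$; it is the product of $Q[\mb F]$ over the districts $\mb F$ of $\mb T$; and $\int Q[\mb T]\,dv=Q[\mb T\sm\{V\}]$ for a sink $V$ of $\mb T$. A model for $\Dg$ is also a model for any diagram containing $\Dg$.

\textbf{MAGs.} An \emph{inducing path} is a collider path on which each interior node is an ancestor of an endpoint. The \emph{maximal ancestral graph} (MAG) of $\Dg$ joins $A$ and $B$ when $\Dg$ has an inducing path between them. The edge is $A\to B$ if $A$ is an ancestor of $B$, and $A\bi B$ if neither is an ancestor of the other. The MAG has the same ancestral relations as $\Dg$. A diagram is a MAG if it is \emph{ancestral} (no node is an ancestor of its spouse) and \emph{maximal} (no inducing path joins non-adjacent nodes) \citep{richardson02}. We fix a Markov equivalence class of MAGs. We write $(C,A)$ for the arrowhead at $A$ on the edge between $C$ and $A$, and call it \emph{invariant} if every MAG in the class has it.

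\textbf{Visible Edges.} An edge $A\to B$ is \emph{visible} if there is a path $W\sto C_1\bi\dots\bi C_m=A$, $m\ge1$, such that every $C_i$ is a parent of $B$ and $W$ is distinct from and not adjacent to $B$ \citep{zhang08a}. If $A\to B$ is invisible in a MAG, then every parent of $A$ is a parent of $B$.

\textbf{Hedges.} Fix disjoint node sets $\mb X$ and $\mb Y$. For any graph $\G$ let $\mb D(\G)=\An(\mb Y,\G_{\mb V\sm\mb X})$. A \emph{hedge} in $\G$ is a pair $\mb S\subsetneq\mb F$ such that $\mb S$ is a district of $\mb D(\G)$, $\mb F$ has a single district, and every node of $\mb F\sm\mb S$ has a child in $\mb F$ \citep[cf.][]{shpitser06}.

\section{RESULTS}

\begin{definition}[\textbf{Background knowledge}]\label{def:bk}
Background knowledge consists of
\begin{enumerate}
\item a set $\K$ of known directed edges;
\item a set $\mb U\subseteq\mb V$ of unconfounded nodes;
\item a set $\A$ of known arrowheads that contains the invariant ones and is \emph{balanced}: if $A,B,C$ are pairwise adjacent, $(C,A)\in\A$ and $(B,A)\notin\A$, then $(C,B)\in\A$.
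\end{enumerate}
Let $\mathbb M$ be the set of MAGs in the class that contain $\K$ and $\A$. A diagram is \emph{compatible} if its MAG is in $\mathbb M$ and none of its bidirected edges has an endpoint in $\mb U$. We assume that a compatible diagram exists.
\end{definition}

No condition is placed on $\K$ or $\mb U$ beyond consistency, and the arrowheads of edges in $\K$ need not be listed in $\A$. The balance condition, a term we borrow from \citet{ali05}, holds in the following cases.
\begin{itemize}
\item \emph{The arrowheads of a PAG, or of any graph of common marks that satisfies \eqref{eq:p1}.} If the mark at $A$ on the edge to $B$ is a circle, apply \eqref{eq:p1}, which holds in PAGs by Lemma \ref{lem:zhang}. If it is a tail, then $C\sto A\to B$ excludes $B\to C$.
\item \emph{Tiers.} Suppose nodes are assigned times $\tau$, and no node causes an earlier one. The set $\{(C,A):\tau(C)<\tau(A)\}$ is balanced. Confounding between tiers is allowed.
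\item \emph{Unions.} A union of balanced sets is balanced, so any number of such sources can be combined.
\end{itemize}

\begin{definition}[\textbf{Identifiability}]
The effect of $\mb X$ on $\mb Y$ is identifiable if any two models for compatible diagrams that have the same observational density also have the same $f(\mb y\mid do(\mb x))$.
\end{definition}

\subsection{A GRAPH FOR THE RESTRICTED CLASS}\label{sec:graph}

For MAGs in the class, write $\M\le\M'$ if every directed edge of $\M$ is in $\M'$. In that case every arrowhead of $\M'$ is in $\M$. Let $\mathbb L$ be the set of maximal elements of $\mathbb M$. Without knowledge these are the loyal equivalent graphs of \citet{zhang05}.

\begin{lemma}\label{lem:max}
An edge of $\Lg\in\mathbb L$ is bidirected if and only if both of its arrowheads are in $\A$. Each $\Lg\in\mathbb L$ is itself a compatible diagram.
\end{lemma}

Thus all members of $\mathbb L$ have the same bidirected edges. From now on, $\G$ denotes the graph that has these bidirected edges, the directed edges common to all members of $\mathbb L$, and an undirected edge wherever two members disagree. A directed edge of $\G$ may be bidirected in a non-maximal member of $\mathbb M$.

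To compute $\G$, call an edge \emph{free} if neither of its arrowheads is in $\A$, and let $\Cg$ be the undirected graph of free edges. Let $\K'$ consist of the free edges in $\K$, together with each free edge $A\to B$ for which there is $(C,A)\in\A$ with $C$ not adjacent to $B$.

\begin{proposition}\label{prop:construct}
A graph is in $\mathbb L$ if and only if its non-free edges carry exactly the arrowheads in $\A$, and its free edges form an acyclic orientation of $\Cg$ that contains $\K'$ and has no unshielded collider in $\Cg$. Hence the free edges of $\G$ are found by adding $\K'$ to $\Cg$ and applying the rules of \citet{meek95}.
\end{proposition}

\subsection{NECESSARY CONDITIONS FOR IDENTIFICATION}

A directed edge of $\G$, or of a member of $\mathbb L$, is \emph{protected} in that graph if it is visible there or has an endpoint in $\mb U$. An edge that is protected in $\G$ is protected in every member of $\mathbb L$.

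\begin{proposition}\label{prop:nec}
The effect of $\mb X$ on $\mb Y$ is not identifiable if
\begin{enumerate}
\item[(a)] a proper possibly causal path from $\mb X$ to $\mb Y$ in $\G$ starts with an undirected edge, or
\item[(b)] such a path starts with an unprotected directed edge, or
\item[(c)] $\G$ contains a hedge.
\end{enumerate}
\end{proposition}

In case (a), two compatible diagrams disagree about the direction of an edge. In cases (b) and (c), the effect already fails to be identifiable in a single compatible diagram. For instance, let $\mb V=\{X,Y\}$ and suppose $X\to Y$ is known. The edge is invisible, so (b) applies unless $X$ or $Y$ is known to be unconfounded.

\subsection{BUCKETS AND THEIR KERNELS}

As in \citet{perkovic20}, a \emph{bucket} is a connected component of the undirected edges of $\G$. A bucket may contain directed edges.

\begin{lemma}\label{lem:bucket}
If $C\to A-B$ is in $\G$, then so is $C\to B$ or $C-B$. If $C\bi A-B$ is in $\G$, then so is $C\bi B$. Consequently:
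\begin{enumerate}
\item[(i)] no bidirected edge lies inside a bucket;
\item[(ii)] a node outside a bucket that is a parent (spouse) of one of its nodes is a parent (spouse) of all of them;
\item[(iii)] the buckets can be ordered so that every directed edge between buckets points forward.
\end{enumerate}
\end{lemma}

A bucket can contain both a treatment and an ancestor of the response. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:first}
Suppose that no proper possibly causal path from $\mb X$ to $\mb Y$ in $\G$ starts with an undirected edge. Then the first edge of every such path joins two different buckets.
\end{lemma}

The \emph{bucket graph} has the buckets as nodes. It has a directed (bidirected) edge between two buckets whenever $\G$ has one between their members. By Lemma \ref{lem:bucket} it is a diagram. We identify a set of buckets with its union. Let $\mb D=\mb D(\G)$, and call a bucket \emph{active} if it meets $\mb D$. Let $\mb S_1,\dots,\mb S_k$ be the districts of the set of active buckets in the bucket graph.

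The following procedure is the c-component recursion of \citet{tian02}, run on the bucket graph. Margins and conditionals of $q$ are taken in the variables of the current set, with all other arguments held fixed.

\medskip\noindent\textbf{Algorithm 1} (kernel of $\mb S_i$). Start with $\mb R=\mb V$ and $q=f$.
\begin{enumerate}
\item Let $\mb A$ be the set of ancestors of $\mb S_i$ in the bucket graph restricted to $\mb R$. Replace $q$ by its margin on $\mb A$.
\item Let $\mb B_1<\dots<\mb B_r$ be the buckets of $\mb A$, and let $\mb R'$ be the district of $\mb A$ in the bucket graph that contains $\mb S_i$. Replace $q$ by $\prod_{\mb B_j\subseteq\mb R'}q(\mb b_j\mid\mb b_1,\dots,\mb b_{j-1})$.
\item If $\mb R'=\mb S_i$, return $q_i=q$. Otherwise, if $\mb R'=\mb R$, fail. Otherwise set $\mb R=\mb R'$ and go to step 1.
\end{enumerate}

\begin{lemma}\label{lem:alg}
If $\G$ contains no hedge, then Algorithm 1 does not fail, and no node of $\mb X\cap\mb S_i$ has a child in another bucket of $\mb S_i$.
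\end{lemma}

\subsection{CAUSAL IDENTIFICATION FORMULA}

The obstructions in Proposition \ref{prop:nec} are the only ones.

\begin{theorem}[\textbf{Identification with latent variables and background knowledge}]\label{thm:main}
The effect of $\mb X$ on $\mb Y$ is identifiable if and only if
\begin{enumerate}
\item every proper possibly causal path from $\mb X$ to $\mb Y$ in $\G$ starts with a protected directed edge, and
\item $\G$ contains no hedge.
\end{enumerate}
In that case let $\mb D_i=\mb D\cap\mb S_i$ and $g_i=\int q_i\,d(\mb s_i\sm\mb d_i)$, where $q_i$ is the output of Algorithm 1. In every model for a compatible diagram, $g_i$ depends only on $\mb D_i\cup\Pa(\mb D_i,\G)$, and
\begin{equation}\label{eq:formula}
f(\mb y\mid do(\mb x))=\int\prod_{i=1}^k g_i\big(\mb d_i\mid\pa(\mb d_i,\G)\big)\,d(\mb d\sm\mb y),
\end{equation}
where the parents that lie in $\mb X$ are set to $\mb x$.
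\end{theorem}

\begin{proposition}\label{prop:time}
Given the adjacencies of the class and $(\K,\mb U,\A)$, the conditions of Theorem \ref{thm:main} can be checked in time polynomial in $|\mb V|$.
\end{proposition}

\begin{corollary}[\textbf{No bidirected edges}]\label{cor:mpdag}
If $\G$ has no bidirected edge, the effect is identifiable if and only if condition 1 holds. In that case each $\mb S_i$ is one bucket, and $g_i=f(\mb d_i\mid\pa(\mb d_i,\G))$.
\end{corollary}

Take $\mb U=\mb V$ and let $\K$ be the directed edges of an MPDAG. Then $\G$ is that MPDAG and every directed edge is protected. Corollary \ref{cor:mpdag} becomes the main theorem of \citet{perkovic20}.

The argument also handles knowledge that cannot be written as a list of edges. Call a set of MAGs in the class \emph{upward closed} if its members contain $\A$ and if, along with any $\M$, it includes every $\M'\ge\M$ in the class that contains $\A$. Statements of the form ``$A$ causes $B$'', for arbitrary $A$ and $B$, define upward closed sets. So do all their conjunctions and disjunctions.

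\begin{corollary}[\textbf{Upward closed knowledge}]\label{cor:up}
Replace $\mathbb M$ by any upward closed set that admits a compatible diagram, and define $\mathbb L$ and $\G$ as before. The effect is identifiable if and only if neither (a) nor (c) of Proposition \ref{prop:nec} holds and, in every $\Lg\in\mathbb L$, every proper causal path from $\mb X$ to $\mb Y$ starts with an edge protected in $\Lg$. It is then given by \eqref{eq:formula}.
\end{corollary}

\subsection{EXAMPLES}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth]
\node (V) at (0,2) {$V_1$};
\node (X) at (2.4,2) {$X$};
\node (Y1) at (0,0) {$Y_1$};
\node (Y3) at (2.4,0) {$Y_3$};
\node (W) at (4.8,2) {$W$};
\node (Y2) at (4.8,0) {$Y_2$};
\draw (V)--(X); \draw (V)--(Y1);
\draw[->] (Y1)--(X); \draw[->] (X)--(W); \draw[->] (W)--(Y2);
\draw[<->] (Y3)--(X); \draw[<->] (Y3)--(V); \draw[<->] (Y3)--(Y1); \draw[<->] (Y3)--(Y2);
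\end{tikzpicture}
\caption{The graph $\G$ of Example \ref{ex:one}.}\label{fig:one}
\end{figure}

\begin{example}\label{ex:one}
Take the class of the MAG obtained from Figure \ref{fig:one} by directing both undirected edges away from $V_1$. Its invariant arrowheads are those at $Y_2$ and $Y_3$. Suppose we know that $Y_3$ precedes all other variables and that $Y_1$ causes $X$, and let $\mb U=\emptyset$. Proposition \ref{prop:construct} gives the graph $\G$ in Figure \ref{fig:one}. Property \eqref{eq:p1} fails at the triple $Y_1,X,V_1$.

Let $\mb X=\{X\}$ and $\mb Y=\{Y_1,Y_2,Y_3\}$. The only proper possibly causal path is $X\to W\to Y_2$, and its first edge is visible. We have $\mb D=\mb Y\cup\{W\}$, and there is no hedge. With $\mb S_1=\{X,V_1,Y_1,Y_2,Y_3\}$ and $\mb S_2=\{W\}$, formula \eqref{eq:formula} reads
\[
f(\mb y\mid do(x))=\int f(w\mid x)\Big[\int f(x',v_1,y_1,y_3)\,f(y_2\mid x',v_1,y_1,y_3,w)\,dx'\,dv_1\Big]dw .
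\]
Both pieces of knowledge are needed. Without the known edge, $\G$ contains $X-Y_1$. Without the temporal information, it contains the unprotected edge $X\to Y_3$.
\end{example}

\begin{example}
Now replace $X\to W\to Y_2$ by the edge $X\to Y_2$ and keep the same knowledge. This edge is visible, so condition 1 holds. For $\mb Y=\{Y_1,Y_2,Y_3\}$, the pair $\mb Y\subsetneq\mb Y\cup\{X\}$ is a hedge, and the effect is not identifiable. For $\mb Y=\{Y_1,Y_2\}$ there is no hedge, and $f(y_1,y_2\mid do(x))=f(y_1)f(y_2\mid x)$.
\end{example}

\subsection{PROOF OF THEOREM \ref{thm:main}}

Fix a model for a compatible diagram with MAG $\M$, and choose $\Lg\in\mathbb L$ with $\M\le\Lg$. The diagram may have more confounding than $\Lg$ shows, so $Q[\mb T]$ need not factorize over the districts of $\Lg$. The next lemma supplies kernels that do. Their properties resemble those of the nested Markov kernels of \citet{richardson23}.

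For a node set $\mb R$, let $\widetilde{\mb R}$ consist of $\mb R$ and all nodes that have an unprotected edge into $\mb R$ in $\Lg$. Call $\mb R$ \emph{regular} if no bidirected edge of $\Lg$ joins $\mb R$ to $\widetilde{\mb R}\sm\mb R$.

\begin{lemma}\label{lem:kernels}
There are positive functions $q_{\mb R}$, indexed by the regular sets, with the following properties. All graphical terms refer to $\Lg$.
\begin{enumerate}
\item[(i)] If $\widetilde{\mb R}=\mb R$, then $q_{\mb R}=Q[\mb R]$.
\item[(ii)] $q_{\mb R}$ depends only on $\mb R\cup\Pa(\mb R,\Lg)$.
\item[(iii)] If $\mb A$ is ancestral in $\mb R$, then $\mb A$ is regular and $q_{\mb A}=\int q_{\mb R}\,d(\mb r\sm\mb a)$.
\item[(iv)] If $\mb R'$ is a union of districts of $\mb R$, then $\mb R'$ and $\mb R\sm\mb R'$ are regular and $q_{\mb R}=q_{\mb R'}\,q_{\mb R\sm\mb R'}$.
\end{enumerate}
\end{lemma}

\begin{proofof}{Theorem \ref{thm:main}}
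Necessity is Proposition \ref{prop:nec}. Assume conditions 1 and 2. Fix a model and $\Lg$ as above, and write $\mb E=\mb D(\Lg)\supseteq\mb D$ and $\mb E_i=\mb E\cap\mb S_i$. Note that a causal path in $\Lg$ is possibly causal in $\G$, because $\Lg$ is ancestral.

\emph{Step 1: Algorithm 1 returns $q_{\mb S_i}$.} At the start, $\mb R=\mb V$ is regular and $q=q_{\mb V}$ by (i). Suppose that $\mb R$ is regular and $q=q_{\mb R}$. A directed edge of $\Lg$ lies inside a bucket or belongs to $\G$. So $\mb A$ and each $\mb A_j=\mb B_1\cup\dots\cup\mb B_j$ are ancestral in $\mb R$. By (iii), the $j$th conditional in step 2 is $q_{\mb A_j}/q_{\mb A_{j-1}}$. If $\mb B_j\subseteq\mb R'$, then by (iv) this ratio equals $q_{\mb R'\cap\mb A_j}/q_{\mb R'\cap\mb A_{j-1}}$. The product telescopes to $q_{\mb R'}$, and $\mb R'$ is regular. By Lemma \ref{lem:alg}, the algorithm ends with $\mb S_i$ regular and $q_i=q_{\mb S_i}$.

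\emph{Step 2: The sets $\mb E_i$.} By Lemma \ref{lem:bucket}(ii), a node outside an active bucket with a child in that bucket is a parent in $\G$ of a node of $\mb D$. It therefore lies in $\mb D\cup\mb X$. Following a causal path backwards from $\mb Y$, we conclude that every node of $\mb E$ lies in an active bucket. So the sets $\mb E_i$ partition $\mb E$, and each is a union of districts of $\mb E$.

Moreover, $\mb E_i$ is ancestral in $\mb S_i$. Indeed, a parent of $\mb E_i$ outside $\mb E$ lies in $\mb X$, and its edge into $\mb E_i$ starts a proper causal path to $\mb Y$. That edge joins different buckets by Lemma \ref{lem:first}. By Lemma \ref{lem:alg}, the parent is not in $\mb S_i$.

By (iii), we now have $g_i=\int q_{\mb E_i}\,d(\mb e_i\sm\mb d_i)$. The parents of $\mb E_i$ lie outside $\mb S_i$, so they belong to $\Pa(\mb D_i,\G)\subseteq\mb D\cup\mb X$. By (ii), $g_i$ has the stated arguments, and no variable of $\mb E_i\sm\mb D_i$ appears in $q_{\mb E_j}$ for $j\ne i$.

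\emph{Step 3: The formula.} Every directed edge of the diagram is in $\M$, and hence in $\Lg$. So $\mb E$ is ancestral in $\mb V\sm\mb X$ in the diagram, and $f(\mb y\mid do(\mb x))=\int Q[\mb E]\,d(\mb e\sm\mb y)$. By condition 1, all edges from $\mb X$ into $\mb E$ are protected, so $\widetilde{\mb E}=\mb E$. Properties (i) and (iv) give $Q[\mb E]=\prod_i q_{\mb E_i}$. Integrating each $\mb E_i\sm\mb D_i$ within its own factor yields \eqref{eq:formula}. The right side of \eqref{eq:formula} is computed from $f$ and $\G$ alone, so the effect is identifiable.
\end{proofof}

\section{COMPARISON TO EXISTING CRITERIA}\label{sec:compare}

\textbf{No Latent Variables.} For $\mb U=\mb V$, only obstruction (a) can occur, as in \citet{perkovic20}. Any set of Markov equivalent DAGs is upward closed when $\A$ consists of the invariant arrowheads. Corollary \ref{cor:up} therefore shows that identifiability over an arbitrary such set depends only on the edges its members share. \citet{fang22} proved this for sets defined by pairwise constraints.

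\textbf{No Background Knowledge.} For a PAG, \citet{jaber19} characterized non-identifiability through invisible edges and a version of hedges. Conditions 1 and 2 have the same form. The new content is that they remain sufficient after known edges are added, once they are read in $\G$. As \citet{perkovic20} explains, the PAG algorithm starts by identifying the effect on all possible ancestors of $\mb Y$. In Example \ref{ex:one} these include $V_1$, and the effect on $V_1$ is not identifiable. Formula \eqref{eq:formula} instead computes observationally determined kernels for whole buckets, treatments included, and integrates afterwards.

\textbf{Knowledge Satisfying \eqref{eq:p1}.} In the absence of selection bias, the arrowheads of such a graph form a balanced set $\A$, and its directed edges can be put in $\K$. Theorem \ref{thm:main} goes beyond this case of \citet{chen26} by allowing any further directed edges and any set $\mb U$. Their results on selection bias are not covered by ours.

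\section{DISCUSSION}

We have given a complete criterion and a formula for causal effects under latent confounding, known edges, tiers and known absence of confounding. This answers the question of \citet{perkovic20} about extending her formula to PAGs.

The theorem also settles conditioning on covariates $\mb Z$ to which there is no possibly causal path from $\mb X$ in $\G$. In that case $f(\mb y,\mb z\mid do(\mb x))=f(\mb y\mid do(\mb x),\mb z)f(\mb z)$ in every model. So the conditional effect is identifiable exactly when the effect on $\mb Y\cup\mb Z$ is. We do not treat conditioning on possible descendants of $\mb X$, which is solved for MPDAGs by \citet{laplante25} and for PAGs by \citet{jaber22}.

Our one structural restriction is that the known arrowheads outside $\K$ be balanced. An isolated statement that one variable does not cause another can violate it, and the maximal members may then have different bidirected edges. We have not proved a criterion for that case.

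\appendix

\section{EXISTING RESULTS}

\begin{theorem}[\citealp{zhao05}]\label{thm:zhao}
Two MAGs are Markov equivalent if and only if they have the same adjacencies and the same minimal collider paths.
\end{theorem}

We use two consequences. The arrowheads at the interior nodes of a minimal collider path, such as an unshielded collider, are invariant. Also, every collider path in a MAG has a subsequence that is a collider path in every equivalent MAG.

\begin{lemma}[\citealp{ali05}; Lemma A.1 of \citealp{zhang08b}]\label{lem:zhang}
Every PAG satisfies \eqref{eq:p1}.
\end{lemma}

\begin{lemma}[\citealp{zhang05}; \citealp{tian05}]\label{lem:rev}
Let $A\to B$ be an edge of a MAG with $\Pa(B)=\Pa(A)\cup\{A\}$, and suppose $A$ and $B$ have the same spouses. Reversing the edge gives a Markov equivalent MAG.
\end{lemma}

\begin{lemma}[\citealp{chickering95}]\label{lem:chick}
A DAG can be turned into any Markov equivalent DAG by successively reversing edges on which the two differ, in such a way that each edge $A\to B$ satisfies $\Pa(B)=\Pa(A)\cup\{A\}$ when it is reversed.
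\end{lemma}

\begin{lemma}[\citealp{meek95}; Lemma A.8 of \citealp{rothen18}]\label{lem:meek}
Consider the acyclic orientations of an undirected graph that contain given directed edges and have no unshielded collider. If one exists, Meek's rules find exactly the directed edges common to all of them. For any node $X$, one of them directs all remaining undirected edges at $X$ away from $X$.
\end{lemma}

\begin{theorem}[\citealp{shpitser06,huang06}; see \citealp{kivva22} on positivity]\label{thm:hedge}
If a diagram contains a hedge, it has two models with the same positive observational density and different $f(\mb y\mid do(\mb x))$.
\end{theorem}

\section{PROOFS FOR SECTION 3.1}

An \emph{inducing walk} is defined like an inducing path, with distinct endpoints but with repeated nodes allowed. It contains an inducing path with the same endpoints. To see this, first cut the walk so that each endpoint occurs once, and then delete the loops at repeated interior nodes.

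The following lemma is a variant of the single-edge transformations of \citet{zhang05} and \citet{tian05}.

\begin{lemma}\label{lem:double}
Let $A\sto B$ be an edge of a MAG $\Lg$. Suppose that
\begin{enumerate}
\item[(D1)] every parent of $A$ is a parent of $B$, and
\item[(D2)] $Z\sto B$ whenever $Z\sto C_1\bi\dots\bi C_m=A$, $m\ge1$, is a path avoiding $B$ and $C_1,\dots,C_{m-1}$ are parents of $B$.
\end{enumerate}
Let $\Lg^+$ be the diagram obtained from $\Lg$ by joining $A$ and $B$ by both $A\to B$ and $A\bi B$. Then $\Lg^+$ has no inducing path between non-adjacent nodes. Conditions (D1) and (D2) hold if $A\to B$ is invisible.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:double}}
The graph $\Lg^+$ is acyclic because $B$ is not an ancestor of $A$. By (D1), each node other than $A$ has the same descendants in $\Lg^+$ as in $\Lg$. Let $p$ be an inducing path in $\Lg^+$ between non-adjacent nodes $U$ and $W$. If $A$ is not interior to $p$, or $B\notin\An(\{U,W\},\Lg)$, then the same sequence of nodes is an inducing path in $\Lg$. This contradicts maximality.

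Otherwise we reroute $p$ through $B$ on each side of $A$. If the neighbor of $A$ on that side is $B$, keep the part of $p$ beyond $B$. If not, move away from $A$ to the first node $Z$ that is an endpoint of $p$ or is not a parent of $B$. We have $Z\ne B$, since a parent of $B$ other than $A$ cannot be a collider next to $B$. By (D2), $Z\sto B$, and this edge is bidirected unless $Z$ is an endpoint. Use this edge followed by the part of $p$ beyond $Z$. The two sides together form an inducing walk between $U$ and $W$ in $\Lg$, again a contradiction.

Finally, let $A\to B$ be invisible. Then the node $Z$ in (D2) is adjacent to $B$, and $B\to Z$ would make $C_1$ an ancestor of $Z$. This gives (D2), and (D1) was noted in Section 2.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:max}}
Suppose that $\Lg\in\mathbb L$ has an edge $A\bi B$ with $(B,A)\notin\A$. Number the nodes in a topological order of $\Lg$. Choose such an ordered pair for which the number of $B$ minus the number of $A$ is largest.

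Let $Z\sto A$ with $Z\ne B$. Then $Z$ is adjacent to $B$, since otherwise $(B,A)$ would be invariant. Suppose $B\to Z$. Then $Z\bi A$, because $\Lg$ is ancestral. Also $(Z,A)\notin\A$, since balance would otherwise give $(Z,B)\in\A$. The pair $A,Z$ contradicts our choice. Hence $Z\sto B$.

Next suppose $Z\to A$ and $Z\bi B$. As $(A,Z)\notin\A$ and $(B,A)\notin\A$, balance gives $(B,Z)\notin\A$. The pair $Z,B$ contradicts our choice. This proves (D1), and (D2) for $m=1$.

For $m\ge2$, extend the path in (D2) by $A\bi B$. If $Z$ were not adjacent to $B$, this collider path would have a minimal collider subsequence. Its last interior node would be $A$, since the other $C_i$ are parents of $B$. Then $(B,A)$ would be invariant. So $Z$ is adjacent to $B$, and $B\to Z$ is excluded by $C_1\to B$ and $Z\sto C_1$. This proves (D2).

Let $\Lg'$ be $\Lg$ with $A\bi B$ replaced by $A\to B$. Only $A$ gains descendants, and these are descendants of $B$. Every spouse $Z\ne B$ of $A$ satisfies $Z\sto B$, so it is not a descendant of $B$. Hence $\Lg'$ is ancestral. It is maximal by Lemma \ref{lem:double}. Every collider path of $\Lg'$ is a collider path of $\Lg$. Every minimal collider path of $\Lg$ is a collider path of $\Lg'$, because $(B,A)$ is not invariant. So the two MAGs have the same minimal collider paths, and they are equivalent by Theorem \ref{thm:zhao}. Thus $\Lg'\in\mathbb M$ lies strictly above $\Lg$, a contradiction. This proves the first claim, whose other direction is immediate.

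For the second claim, take a compatible diagram $\Dg$. A bidirected edge $A\bi B$ of $\Lg$ belongs to every member of $\mathbb M$, including the MAG of $\Dg$. An inducing path between $A$ and $B$ in $\Dg$ must have a bidirected edge at each end, since neither endpoint is an ancestor of the other. Hence $A,B\notin\mb U$.
\end{proofof}

\begin{proofof}{Proposition \ref{prop:construct}}
Let $\Lg\in\mathbb L$. By Lemma \ref{lem:max}, its non-free edges are as stated and its free edges are directed. It contains $\K'$, since the arrowheads of an unshielded collider are in $\A$. Suppose that $C\to A\leftarrow B$ is an unshielded collider in $\Cg$. For the same reason, $B$ and $C$ are adjacent in $\Lg$. Their edge is not free, say $(C,B)\in\A$. Since $(A,B)\notin\A$, balance gives $(C,A)\in\A$, a contradiction.

Conversely, take an orientation of $\Cg$ as in the statement. By Lemma \ref{lem:chick}, it is reached from the orientation in some $\Lg\in\mathbb L$ by reversing edges on which the two differ. It suffices to show that each reversal, of $A\to B$ say, leads from a member of $\mathbb L$ to another one. Neither direction of this edge is in $\K'$, and apart from this edge $A$ and $B$ have the same parents along free edges.

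Let $(C,A)\in\A$. Then $C$ is adjacent to $B$ because $A\to B$ is not in $\K'$, and $(C,B)\in\A$ by balance. If in addition $(A,C)\in\A$, then $(B,C)\in\A$, since otherwise balance would give $(A,B)\in\A$. The same holds with $A$ and $B$ exchanged. So Lemma \ref{lem:rev} applies. The new MAG contains $\A$ and $\K$. It is maximal in $\mathbb M$ because all its bidirected edges have both arrowheads in $\A$. The last statement of the proposition follows from Lemma \ref{lem:meek}.
\end{proofof}

\section{PROOFS FOR SECTION 3.2}

This proof uses Lemmas \ref{lem:bucket} and \ref{lem:first}, whose proofs do not depend on it. The Gaussian construction in (a) is adapted from \citet{perkovic20}.

\begin{proofof}{Proposition \ref{prop:nec}}
\textbf{(a)} Let $p=\langle X,V_1,\dots,V_m=Y\rangle$ be a shortest such path, and let $\mb T$ be its node set. No bidirected edge joins two nodes of $\mb T$, as $p$ is possibly causal. Since $p$ is shortest, $\langle V_1,\dots,V_m\rangle$ has no chord, and every edge between $X$ and a node $V_j$ with $j\ge2$ is $X\to V_j$. Choose $\Lg^1,\Lg^2\in\mathbb L$ containing $X\to V_1$ and $X\leftarrow V_1$, respectively. The path $p$ has no collider in $\Lg^2$. Indeed, $V_1$ is not one, and a collider at a later node would be unshielded and so would appear in $\G$.

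Take a linear Gaussian model for $\Lg^2$ without latent variables, in which exactly the edges of $p$ have nonzero coefficients. Then $X$ and $Y$ are correlated, and $E[Y\mid do(\mb x)]$ is constant. The DAGs $\Lg^1_{\mb T}$ and $\Lg^2_{\mb T}$ have the same adjacencies and unshielded colliders. So the same density arises from a model for $\Lg^1$ that has no latent variables and uses only edges within $\mb T$. In this model $X$ has no parent, and it is the only node of $\mb X$ in $\mb T$. Hence $E[Y\mid do(\mb x)]=E[Y\mid x]$, which is not constant.

\textbf{(b)} We may assume that (a) fails. Let $X\to V$ be the unprotected first edge. By Lemma \ref{lem:first}, the rest of the path lies in buckets later than that of $X$. Take a shortest subsequence of the part from $V$ to $\mb Y$. It has no chord, and so it has no collider in any member of $\mathbb L$. If it has an edge, some $\Lg''\in\mathbb L$ directs its first edge forward, and it is then causal in $\Lg''$. Otherwise let $\Lg''$ be arbitrary. By Proposition \ref{prop:construct} and Lemma \ref{lem:meek}, some $\Lg'\in\mathbb L$ directs all undirected edges at $X$ away from $X$.

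Let $\Lg$ agree with $\Lg'$ inside the bucket of $X$ and with $\Lg''$ elsewhere. Each node has the same incoming edges as in $\Lg'$ or as in $\Lg''$. A directed cycle would have to lie within one bucket, so there is none. Hence $\Lg\in\mathbb L$ by Proposition \ref{prop:construct}, and $V\in\mb D(\Lg)$.

We claim that $X\to V$ is invisible in $\Lg$. Suppose that $W\sto C_1\bi\dots\bi C_m=X$ makes it visible. The bidirected edges of this path are in $\G$. If $C_i$ lies outside the bucket of $V$, then it is a parent of that whole bucket, so its spouse $C_{i-1}$ also lies outside. Starting from $C_m=X$, we find that all edges $C_i\to V$ are in $\G$. As $X\to V$ is invisible in $\G$, we must have $W-C_1$ in $\G$. If $m=1$, this contradicts the choice of $\Lg'$. If $m\ge2$, Lemma \ref{lem:bucket} gives $W\bi C_2$, which makes $X\to V$ visible in $\G$. This proves the claim.

Now add $X\bi V$ to $\Lg$. By Lemma \ref{lem:double}, the resulting diagram has MAG $\Lg$. It is compatible because $X,V\notin\mb U$. If $\mb S$ is the district of $V$ in $\mb D(\Lg)$, then $\mb S\subsetneq\mb S\cup\{X\}$ is a hedge in this diagram. Apply Theorem \ref{thm:hedge}.

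\textbf{(c)} Let $\mb S\subsetneq\mb F$ be a hedge in $\G$. Since $\mb S$ is a district of $\mb D$, the set $\mb F\sm\mb D$ is nonempty. A sink of $\mb F\sm\mb D$ has a child in $\mb D$, so it lies in $\mb X$. Take any $\Lg\in\mathbb L$, and let $\mb S'$ be the district of $\mb D(\Lg)$ that contains $\mb S$. Then $\mb S'\subsetneq\mb S'\cup\mb F$ is a hedge in the compatible diagram $\Lg$. Apply Theorem \ref{thm:hedge}.
\end{proofof}

\section{PROOFS FOR SECTION 3.3}

\begin{proofof}{Lemma \ref{lem:bucket}}
Let $C\sto A-B$ be in $\G$, and choose $\Lg^1,\Lg^2\in\mathbb L$ containing $A\to B$ and $B\to A$, respectively. The node $A$ is a collider between $C$ and $B$ in $\Lg^2$ but not in $\Lg^1$. So $C$ and $B$ are adjacent.

If $C\to A$, then $C\to B$ is in $\Lg^1$, and $\G$ contains $C\to B$ or $C-B$. If $C\bi A$, then $(C,A)\in\A$ and $(B,A)\notin\A$, so $(C,B)\in\A$. The path $B\to A\bi C$ excludes $C\to B$ from $\Lg^2$. Hence $C\bi B$ is in $\Lg^2$, and so in $\G$.

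Applying these rules along undirected paths gives (i) and (ii). By (ii), a directed cycle of buckets would yield a directed cycle in $\G$. This gives (iii).
\end{proofof}

\begin{proofof}{Lemma \ref{lem:first}}
In this proof, a \emph{route} is a proper possibly causal path from $\mb X$ to $\mb Y$ in $\G$. Suppose that a route starts with an edge at $X$ that lies inside a bucket $\mb B$. Let $\mb N_0\subseteq\mb B$ be the set of second nodes in $\mb B$ of routes starting at $X$. Each of them is a child of $X$. Let $\mb N$ be the set of descendants of $\mb N_0$ in $\mb B$. Then $X\notin\mb N$. We first note:
\begin{itemize}
\item[$(*)$] If $C\notin\mb N$ has an undirected edge to $\mb N$, then $A-C$ for some $A\in\mb N_0$, and $X\to C$ or $X-C$.
\end{itemize}
To see this, follow a directed path backwards to $\mb N_0$ and apply Lemma \ref{lem:bucket} at each step. No node on this path is a parent of $C$, since $C\notin\mb N$. Finally apply the lemma to $X\to A-C$.

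Let $p$ be a route from $X$ with second node in $\mb N_0$. Its nodes in $\mb B$ form an initial segment, by Lemma \ref{lem:bucket}(iii). We claim that all of them except $X$ lie in $\mb N$. Otherwise let $C$ be the first that does not. The edge of $p$ leading to $C$ is undirected, so $X$ is adjacent to $C$ by $(*)$. Skipping from $X$ directly to $C$ gives a route, so $C\in\mb N_0$, a contradiction.

The bucket $\mb B$ is connected by undirected edges and is not contained in $\mb N$. So there are nodes $C$ and $A$ as in $(*)$. Let $p=\langle X,A,\dots\rangle$ be a route. By the claim, $C$ is not on $p$. No node $P\ne X$ of $p$ has an edge into $C$. Indeed, $P\to C$ would force $P\in\mb B$, hence $P\in\mb N$ and $C\in\mb N$. Also $P\bi C$ would give $P\bi A$, which is impossible on a possibly causal path.

Thus $\langle C,A,\dots\rangle$ is possibly causal. If $C\in\mb X$, it is a route that starts with an undirected edge. If $C\notin\mb X$, then $\langle X,C,A,\dots\rangle$ is a route and $C\in\mb N_0$. Both cases are contradictions.
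\end{proofof}

\begin{proofof}{Lemma \ref{lem:alg}}
If $\mb S_i$ has at least two buckets, put $\mb S=\mb D\cap\mb S_i$. Otherwise let $\mb S$ consist of one node of $\mb D\cap\mb S_i$. In both cases $\mb S$ is a district of $\mb D$ by Lemma \ref{lem:bucket}, and it meets every bucket of $\mb S_i$.

Suppose the algorithm fails at $\mb R$. Then $\mb R\supsetneq\mb S_i$ is a single district of the bucket graph, and each bucket of $\mb R\sm\mb S_i$ contains a node with a child in another bucket of $\mb R$. Add one such node from each of these buckets to $\mb S$, and call the result $\mb F$. By Lemma \ref{lem:bucket}(ii), $\mb S\subsetneq\mb F$ is a hedge.

Likewise, if $X\in\mb X\cap\mb S_i$ has a child in another bucket of $\mb S_i$, then $X$ has both a child and a spouse in $\mb S$. So $\mb S\subsetneq\mb S\cup\{X\}$ is a hedge.
\end{proofof}

\section{PROOFS FOR SECTIONS 3.4 AND 3.6}

The next two lemmas locate the confounding that $\Lg$ does not display. The first is closely related to the possible c-components of \citet{jaber18}.

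\begin{lemma}\label{lem:link}
Let $\Dg$ be a diagram with MAG $\M$, and let $p$ be a collider path in $\Dg\cup\M$ starting at $P$. Then a subsequence of $p$ is a collider path in $\M$. If the first edge of $p$ is into $P$, the subsequence can be chosen so that it does not start with a visible edge out of $P$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:link}}
If $A$ is not an ancestor of $B$, every inducing path between them is into $A$. So each edge of $\Dg\cup\M$ can be replaced by an inducing path in $\Dg$ that is into every endpoint at which the edge has an arrowhead.

Consider sequences $P=V_0,\dots,V_m$ obtained by deleting interior nodes of $p$, in which consecutive nodes are joined by inducing walks in $\Dg$ that are into $V_1,\dots,V_{m-1}$. If $p$ is into $P$, require also that the first walk be into $P$. The full sequence of $p$ qualifies. Take a shortest one. If an interior $V_j$ were an ancestor of $V_{j-1}$ or $V_{j+1}$, its two walks would concatenate to an inducing walk, and $V_j$ could be deleted. So the sequence is a collider path in $\M$.

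Suppose that the first walk is into $P$, and that $W\sto C_1\bi\dots\bi C_l=P$ makes $P\to V_1$ visible. Replace these edges by inducing paths as above and append the first walk. Every interior node of the result is a collider and an ancestor of $W$ or $V_1$. Hence $W$ and $V_1$ are adjacent in $\M$, a contradiction.
\end{proofof}

\begin{lemma}\label{lem:district}
Let $\Dg$ be a compatible diagram with MAG $\M\le\Lg\in\mathbb L$, and put $\Hg=\Dg\cup\Lg$. Then $\Hg$ and $\Lg$ have the same directed edges. If $V$ is a sink of $\mb T$ and $\mb S$ is its district in $\Lg_{\mb T}$, then its district in $\Hg_{\mb T}$ is contained in $\widetilde{\mb S}$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:district}}
The directed edges of $\Dg$ are in $\M$ and hence in $\Lg$. Every arrowhead of $\Lg$ is in $\M$, so a collider path in $\Hg$ gives a collider path in $\Dg\cup\M$ on the same nodes. By Lemma \ref{lem:link} and Theorem \ref{thm:zhao}, it has a subsequence that is a collider path in $\Lg$. In particular, an inducing path in $\Hg$ yields one in $\Lg$, so its endpoints are adjacent in $\Lg$. Therefore $\Lg$ is the MAG of $\Hg$.

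Let $P\notin\mb S$ be joined to $V$ by a bidirected path $p$ in $\Hg_{\mb T}$. Apply Lemma \ref{lem:link} to $\Hg$ and $p$. We obtain a collider path in $\Lg_{\mb T}$ that does not start with a visible edge out of $P$. Its last edge is into the sink $V$, so all its nodes other than $P$ lie in $\mb S$. As $P\notin\mb S$, its first edge is an invisible edge $P\to S$ with $S\in\mb S$. Both $P$ and $S$ lie on $p$, so both have a spouse in $\Hg$, and neither is in $\mb U$. Thus $P\to S$ is unprotected.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:kernels}}
Regard the model as a model for the diagram $\Hg$ of Lemma \ref{lem:district}. Districts refer to $\Lg$ unless stated otherwise. Unprotected edges are invisible, so every parent of a node of $\widetilde{\mb R}\sm\mb R$ has a child in $\mb R$. It follows that
\begin{equation}\label{eq:par}
\widetilde{\mb R}\cup\Pa(\widetilde{\mb R},\Lg)=\mb R\cup\Pa(\mb R,\Lg),
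\qquad\text{and every sink of $\mb R$ is a sink of $\widetilde{\mb R}$.}
\end{equation}
For a sink $V$ of $\mb S$, put $\gamma(\mb S,V)=Q[\widetilde{\mb S}]/Q[\widetilde{\mb S}\sm\{V\}]$. By \eqref{eq:par}, this is a probability density in $v$ that depends only on $\mb S\cup\Pa(\mb S,\Lg)$.

Suppose that $V$ is a sink of a set $\mb T$, that $\mb S$ is its district in $\mb T$, and that $\widetilde{\mb S}\subseteq\mb T$. We claim that
\begin{equation}\label{eq:key}
Q[\mb T]/Q[\mb T\sm\{V\}]=\gamma(\mb S,V).
\end{equation}
Let $\mb F$ be the district of $V$ in $\Hg_{\mb T}$. By Lemma \ref{lem:district}, $\mb F\subseteq\widetilde{\mb S}\subseteq\mb T$, so $\mb F$ is also the district of $V$ in $\Hg_{\widetilde{\mb S}}$. The factorization of $Q$ over districts of $\Hg$ shows that both sides of \eqref{eq:key} equal $Q[\mb F]/Q[\mb F\sm\{V\}]$.

Now let $\mb R$ be regular, let $V$ be a sink of $\mb R$, and let $\mb S$ be its district in $\mb R$. The set $\mb R\sm\{V\}$ is regular, because $V$ is not a parent of any of its nodes. Define
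\[
q_\emptyset=1,\qquad q_{\mb R}=q_{\mb R\sm\{V\}}\,\gamma(\mb S,V).
\]
We show by induction on $|\mb R|$ that the choice of $V$ does not matter. Let $V'$ be another sink of $\mb R$, and let $\mb S'$ be its district in $\mb R\sm\{V\}$. By regularity, $\mb S$ is a district of $\widetilde{\mb R}$ and $\mb S'$ is a district of $\widetilde{\mb R}\sm\{V\}$. These two sets contain $\widetilde{\mb S}$ and $\widetilde{\mb S'}$, respectively. Applying \eqref{eq:key} to each of them gives
\[
q_{\mb R\sm\{V\}}\,\gamma(\mb S,V)
=q_{\mb R\sm\{V,V'\}}\,\gamma(\mb S',V')\,\gamma(\mb S,V)
=q_{\mb R\sm\{V,V'\}}\,\frac{Q[\widetilde{\mb R}]}{Q[\widetilde{\mb R}\sm\{V,V'\}]} .
\]
The right side is symmetric in $V$ and $V'$, as required.

The four properties now follow by induction on $|\mb R|$.
\begin{enumerate}
\item[(i)] If $\widetilde{\mb R}=\mb R$, the same holds for $\mb R\sm\{V\}$. Apply \eqref{eq:key} with $\mb T=\mb R$.
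\item[(ii)] Each factor $\gamma$ of $q_{\mb R}$ depends only on $\mb R\cup\Pa(\mb R,\Lg)$.
\item[(iii)] By (ii), $q_{\mb R\sm\{V\}}$ does not depend on $v$, so $\int q_{\mb R}\,dv=q_{\mb R\sm\{V\}}$. An ancestral subset is reached by removing sinks one at a time.
\item[(iv)] A node of $\widetilde{\mb R'}\sm\mb R'$ lies in $\mb R\sm\mb R'$ or in $\widetilde{\mb R}\sm\mb R$, so it has no spouse in $\mb R'$. Hence $\mb R'$ is regular, and likewise $\mb R\sm\mb R'$. A sink $V$ of $\mb R$ is a sink of whichever of these two sets contains it, and has the same district there. Removing $V$ therefore divides both sides of the identity by $\gamma(\mb S,V)$.
\end{enumerate}
\end{proofof}

\begin{proofof}{Proposition \ref{prop:time}}
Compute $\G$ by Proposition \ref{prop:construct}. Visibility of $A\to B$ is decided by a search from $A$ along bidirected edges among the parents of $B$.

To find hedges, take each district $\mb S$ of $\mb D$ and start with $\mb F=\mb V$. Alternately replace $\mb F$ by $\An(\mb S,\G_{\mb F})$ and by its district containing $\mb S$. These steps never remove a node of a hedge with first set $\mb S$. If the limit is larger than $\mb S$, it forms such a hedge.

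For condition 1, take each undirected edge $X-V$ or unprotected edge $X\to V$ with $X\in\mb X$ and $V\notin\mb X$. Delete $\mb X$ and all nodes with an edge into $X$. We must decide whether a possibly causal path from $V$ to $\mb Y$ remains. If one does, a shortest one is a walk on which no edge has a backward arrowhead and nodes two steps apart are distinct and non-adjacent. Conversely, given such a walk, some member of $\mathbb L$ directs its first edge forward. That member directs all its edges forward, because unshielded colliders appear in $\G$. So the walk is a possibly causal path. Such walks are found by a search over ordered pairs of adjacent nodes.
\end{proofof}

\begin{proofof}{Corollary \ref{cor:mpdag}}
Without bidirected edges there is no hedge, and each $\mb S_i$ is one bucket. Algorithm 1 stops after one round, and $g_i$ is the conditional density of $\mb D_i$ given the ancestors of $\mb S_i$ in the bucket graph other than $\mb S_i$. These contain $\Pa(\mb D_i,\G)$ by Lemma \ref{lem:first}. Since $g_i$ depends on them only through $\Pa(\mb D_i,\G)$, it equals $f(\mb d_i\mid\pa(\mb d_i,\G))$.
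\end{proofof}

\begin{proofof}{Corollary \ref{cor:up}}
The proof of Lemma \ref{lem:max} uses only upward closure. The more specific description of $\mathbb M$ enters the proof of Theorem \ref{thm:main} only through Proposition \ref{prop:construct}, which is used to construct $\Lg$ in part (b) of Proposition \ref{prop:nec}. If some $\Lg\in\mathbb L$ has a proper causal path that starts with an unprotected edge, the last paragraph of that part applies to $\Lg$ directly. Parts (a) and (c) are unchanged. The proof of sufficiency uses condition 1 only to apply Lemma \ref{lem:first} and to conclude that the edges from $\mb X$ into $\mb D(\Lg)$ are protected in $\Lg$. The present hypotheses give both.
\end{proofof}

\end{document}
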